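\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Nd}{\mathtt{NI}^2}
\newcommand{\Nda}{\mathtt{NI}^2_{at}}
\newcommand{\imp}{\supset}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\tru}{\mathsf{tt}}
\newcommand{\fls}{\mathsf{ff}}
\newcommand{\nott}{\mathsf{not}}
\newcommand{\some}{\mathsf{some}}
\newcommand{\none}{\mathsf{none}}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\at}[1]{\mathsf{at}(#1)}
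\newcommand{\El}{\mathtt{El}}
\newcommand{\In}{\mathtt{In}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\eqe}{\simeq_{\beta\eta\varepsilon}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cst}[1]{\underline{#1}}

\title{The scope of atomization\\ \Large Atomic polymorphism beyond polynomial connectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pistone, Tranchini and Petrolo proved that a System F derivation whose universal formulas are all polynomial is equivalent, modulo naturality, to one that instantiates quantifiers only with atoms.

We determine how far this result extends. Among all formulas $\forall X.A_1\imp\dots\imp A_n\imp X$ with quantifier-free $A_i$, we characterize those whose instantiations can be made atomic, uniformly in their parameters, up to observational equivalence. The characterization is effective and the problem is PSPACE-complete. If the $A_i$ may contain quantifiers, the problem is undecidable. We also remove the restriction on the formulas occurring inside a derivation: it is enough to restrict the negatively occurring quantifiers of its end-sequent.
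\end{abstract}

\paragraph{Keywords} System F, atomic polymorphism, instantiation overflow, identity of proofs, parametricity, Russell-Prawitz translation.

\section{Introduction}

The Russell-Prawitz translation \cite{Prawitz} represents a connective in System F (here $\Nd$) by a formula $\forall X.A_1\imp\dots\imp A_n\imp X$ that states its elimination rule. To apply the rule with conclusion $B$, one instantiates $X$ with $B$. For the usual connectives this impredicative step is dispensable: every instance is derivable in the system $\Nda$, where the witnesses of $\forall$E are variables \cite{F06,FF13}. This is known as \emph{instantiation overflow}.

\paragraph{Overflow vs atomization}
Overflow supplies some atomic derivation of each instance. One may ask for more, namely for an atomic derivation that denotes \emph{the same proof} as the impredicative one. When there is one, we say that the formula can be \emph{atomized}.

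Pistone, Tranchini and Petrolo \cite{PTP} proved this for \emph{universal polynomial} formulas, those in which each $A_i$ is $C_1\imp\dots\imp C_k\imp X$ with $X$ not free in the $C_j$. Their main result is that a derivation in which every universal formula is polynomial is equivalent to an atomic one, modulo $\eta$ and the naturality equations $\varepsilon$ of \cite{TPP}. Esp\'irito Santo and Ferreira turned atomization into a rewriting system \cite{ESF20} and refined the resulting translations \cite{ESF24}. Pistone and Tranchini \cite{Yoneda} gave a sufficient condition for simplifying witnesses, from which they recovered the result of \cite{PTP}. That a single atomization step only uses the positivity of $X$ in the $A_i$ is explained in \cite[Section~1]{P18}.

These are all sufficient conditions. For overflow alone, Dinis and Ferreira \cite{DF} found examples beyond the polynomial ones, and Pistone \cite{P18} gave a characterization up to logical equivalence, leaving decidability open. To our knowledge no characterization of atomizability has been given.

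\paragraph{Which connectives can be atomized?}
We answer this question for all formulas of the above shape with quantifier-free premises (Proposition~\ref{main}). As in \cite{PTP}, the atomization is required to be uniform, so that it does not inspect the arguments of the connective. There are exactly two obstructions. The first concerns provability, and is detected by one formula of implicational logic. The second concerns identity of proofs: when it is present, an atomization would let $\Nda$ compute the parity of a numeral. In the absence of both, an explicit term atomizes the connective, even if $X$ is not positive in the premises.

\paragraph{From derivations to sequents}
Since $\Nd$ lacks the subformula property, a normal derivation of a polynomial sequent may contain formulas that cannot be atomized, and the result of \cite{PTP} does not apply to it. We show that such a derivation is nevertheless equivalent to an atomic one. This holds whenever the negative quantifiers of the end-sequent have positive premises or are instances of uniformly atomizable connectives (Proposition~\ref{sequents}).

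\paragraph{Plan of the paper}
Section~\ref{prelim} fixes the notions of identity of proofs and of atomization. Section~\ref{char} states the characterization, Section~\ref{arbitrary} treats arbitrary derivations, and Section~\ref{decision} the decision problem. Section~\ref{conclusion} says what remains open. The longer proofs are in the appendices.

\section{Atomization and identity of proofs}\label{prelim}

\subsection{Notation}

We write derivations as Church-style $\lambda$-terms \cite{GLT}. A term is \emph{atomic} if it belongs to $\Nda$, that is, if the witness $B$ of each subterm $tB$ is a variable. \emph{Closed} means without free variables of either sort. We put
\[
\bot=\forall V.V,\qquad \Bool=\forall V.V\imp V\imp V,\qquad \Nat=\forall V.(V\imp V)\imp V\imp V,
\]
and $\neg B=B\imp\bot$. The Booleans $\tru,\fls$, the numerals $\overline k$ and $\nott=\lambda b.\Lambda V.\lambda uv.\,bVvu$ are atomic. We write $\id$ for an identity function, $\cst d$ for a constant function with value $d$, and $N[B]$ for $N[B/X]$.

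As in \cite{PTP}, $\El_B$ is the elimination context that applies a term of type $B$ to fresh term and type variables until its type is a variable $\at B$. The context $\In_B$ abstracts these variables again. Both are atomic, and $t\simeq_\eta\In_B\{\El_B[t]\}$, where braces indicate that variables are captured.

For $e:B\imp C$ and $r:C\imp B$, the \emph{expansion} $N(e,r):N[B]\imp N[C]$ is defined by
\begin{align*}
X(e,r)&=e, & (M\imp N)(e,r)&=\lambda fy.\,N(e,r)\big(f(M(r,e)y)\big),\\
V(e,r)&=\id\quad(V\neq X), & (\forall V.N)(e,r)&=\lambda f.\Lambda V.\,N(e,r)(fV).
\end{align*}
By induction on $N$,
\begin{equation}\label{functor}
N(e',r')\circ N(e,r)\simeq_{\beta\eta}N(e'\circ e,\ r\circ r').
\end{equation}
If $X$ occurs only positively in $N$, then $r$ is not used and we write $N(e)$.

\subsection{Two notions of identity}

Call $\forall X.A_1\imp\dots\imp A_n\imp X$ \emph{covariant} if $X$ occurs only positively in each $A_i$. Here the $A_i$ may contain quantifiers. For $t$ of such a type and $e:B\imp C$, the $\varepsilon$-equation \cite{TPP} is
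\begin{equation}\tag{$\varepsilon$}
e\,(tB\,u_1\dots u_n)\ \simeq\ tC\,(A_1(e)u_1)\dots(A_n(e)u_n).
\end{equation}
A \emph{theory} is a congruence on typed terms in context that is closed under weakening and substitution, contains $\beta\eta$, and does not identify $\tru$ and $\fls$ in the empty context. The congruence $\eqe$ is a theory, since it holds in parametric models \cite{BFSS,PA}.

Closed terms $t,u:C$ are \emph{observationally equivalent}, written $t\equiv u$, if $ft\simeq_\beta fu$ for every closed $f:C\imp\Bool$. Terms in context are observationally equivalent if all their closed instances are. This is the maximum theory of Moggi and Statman (see \cite{Hasegawa} and Appendix~\ref{app-obs}). Every theory is contained in it, because a closed term of type $\Bool$ reduces to $\tru$ or $\fls$.

\subsection{Atomizable connectives}

\begin{definition}
A formula $U=\forall X.A$ has \emph{overflow at $B$} if there is an atomic term $t$ with $x:U\vdash t:A[B]$. It is \emph{atomizable at $B$} if $t$ can be chosen with $t\equiv xB$. We omit ``at $B$'' when this holds for all $B$.
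\end{definition}

\begin{definition}
A \emph{connective} is a formula $U=\forall X.A$ where $A=A_1\imp\dots\imp A_n\imp X$ is quantifier-free. The $A_i$ are its \emph{premises}, its free variables $\vec Y$ are its \emph{parameters}, and the formulas $U[\vec C/\vec Y]$ are its \emph{instances}.

For $B$ free of parameters, overflow or atomizability at $B$ is \emph{uniform} if $t$ can be chosen so that no parameter is used as a witness. We omit ``at $B$'' when this holds for all such $B$.
\end{definition}

\begin{remark}\label{instances}
If $U$ is uniformly atomizable, all its instances are atomizable: rename $\vec Y$ apart from $B$ and note that $t[\vec C/\vec Y]$ is still atomic. The atomization of polynomial connectives in \cite{PTP} is uniform in this sense.
\end{remark}

\begin{remark}
Since $\equiv$ is the largest theory, a formula that is not atomizable in our sense is not atomizable modulo any theory.
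\end{remark}

\section{A characterization of the atomizable connectives}\label{char}

Fix a connective $U=\forall X.A$. We read a formula $N_1\imp\dots\imp N_k\imp V$ as a tree whose root is labelled $V$ and has children $N_1,\dots,N_k$, and we identify a node with the subformula occurrence that it heads. A node of $A$ is an \emph{$X$-node} or a \emph{parameter node} according to its label. The root has depth $0$ and the premises have depth $1$.

\subsection{The condition on provability}

\begin{definition}
$N^\flat$ is obtained from $N$ by deleting every $X$-node whose parent in $N$ is a parameter node, together with its descendants.
\end{definition}

\begin{proposition}\label{overflow}
The following are equivalent:
\begin{enumerate}
\item $U$ has uniform overflow;
\item $U$ has uniform overflow at $\bot$;
\item $A^\flat\imp A$ is a theorem of intuitionistic implicational logic.
\end{enumerate}
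\end{proposition}
\begin{proof} See Appendix~\ref{app-overflow}. \end{proof}

\subsection{The condition on identity of proofs}

The second condition concerns the places where a proof of $U$ can pass an object of type $X$ to one of the premises. Some places become unusable when a parameter is empty, so we consider all truth values of the parameters.

Regard $[0,1]$ as a Heyting algebra, in which $p\imp q$ is $1$ if $p\le q$ and is $q$ otherwise. A \emph{valuation} $\sigma$ maps the parameters to $\{0,1\}$. Let $\|N\|^p_\sigma$ be the value of $N$ under $\sigma$ when $X$ has value $p$.

\begin{definition}
A node of $A$ is \emph{critical} if it is an $X$-node of depth at least $2$ and none of its proper ancestors of depth at least $2$ is an $X$-node.

A valuation $\sigma$ is \emph{admissible} if $\|A\|^0_\sigma=\|A\|^{1/2}_\sigma=1$. Relative to $\sigma$, a node $N$ is \emph{true} if $\|N\|^1_\sigma=1$ and \emph{false} otherwise. It is \emph{live} if it and all its ancestors have only true children.
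\end{definition}

\begin{definition}\label{tame}
$U$ is \emph{tame} if for each admissible valuation one of the following holds:
\begin{enumerate}
\item[(a)] every live critical node has odd depth;
\item[(b)] exactly one premise is a live $X$-node, and it has no live child.
\end{enumerate}
\end{definition}

\begin{remark}\label{livefacts}
A live node is true and has only true children, so a live parameter node carries a parameter of value $1$. Moreover, $\|N\|^1_\sigma=0$ iff $\|N\|^{1/2}_\sigma=0$, by induction on $N$. Hence if the root is live, every premise other than a live $X$-node has value $1$ at $p=1/2$. It follows that \emph{if $\sigma$ is admissible and the root is live, some premise is a live $X$-node}.
\end{remark}

\begin{proposition}\label{tameness}\leavevmode
\begin{enumerate}
\item Let $U$ be tame. An instance of $U$ that has overflow at $B$ is atomizable at $B$. If $U$ has uniform overflow at $B$, it is uniformly atomizable at $B$.
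\item If $U$ is not tame, some instance of $U$, obtained by replacing each parameter with $\Bool$ or $\bot$, is not atomizable at $\Bool$.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendices~\ref{app-suff} and~\ref{app-nec}. \end{proof}

\subsection{The characterization}

\begin{proposition}\label{main}
For every connective $U=\forall X.A$ the following are equivalent:
\begin{enumerate}
\item $U$ is uniformly atomizable;
\item $U$ is uniformly atomizable at $\bot$ and at $\Bool$;
\item $A^\flat\imp A$ is an intuitionistic theorem and $U$ is tame.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly 1 implies 2. Assume 2. Then $A^\flat\imp A$ is a theorem by Proposition~\ref{overflow}. By substitution all instances of $U$ are atomizable at $\Bool$, so $U$ is tame by Proposition~\ref{tameness}(2). Finally 3 implies 1 by Propositions~\ref{overflow} and~\ref{tameness}(1).
\end{proof}

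Many connectives, such as conjunction, disjunction and the type of lists, are provable when all their arguments are. The constant valuation $1$ is then admissible, and the criterion becomes very simple.

\begin{corollary}\label{simple}
If the constant valuation $1$ is admissible, the following are equivalent:
\begin{enumerate}
\item $U$ is uniformly atomizable;
\item every instance of $U$ is atomizable;
\item either every critical node has odd depth, or exactly one premise is an $X$-node and that premise is $X$ itself.
\end{enumerate}
The implication from 3 to 1 holds for every connective.
\end{corollary}
\begin{proof}
By Remark~\ref{instances}, 1 implies 2. If 2 holds then $U$ is tame, and this gives 3 because all nodes are live under the valuation $1$.

Either alternative in 3 makes $U$ tame, so it remains to derive $A^\flat\imp A$. In the second alternative $A$ is a theorem. In the first, $A^\flat$ arises by deleting the critical nodes. This amounts to replacing negative subformula occurrences by a theorem, and so it yields a formula that implies $A$.
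\end{proof}

In the first alternative $A^\flat$ is a polynomial formula, possibly with additional premises free of $X$. This is the precise sense in which the class found in \cite{PTP} is close to optimal.

\begin{remark}[Examples]\leavevmode
\begin{enumerate}
\item $\forall X.(Y_1\imp X)\imp(((X\imp X)\imp Y_2)\imp Y_3)\imp X$ is uniformly atomizable, since its only critical node has depth $3$. It is not covariant.
\item $\Nat$ is not atomizable. The connective $\forall X.X\imp X\imp(X\imp Y)\imp X$ is not uniformly atomizable either, although it involves no recursion and is Yoneda-isomorphic \cite{Yoneda} to $(\Bool\imp Y)\imp\Bool$. Both formulas are provable by terms without instantiations, so both have uniform overflow.
\item $\forall X.(X\imp Y)\imp X$ is tame by Remark~\ref{livefacts}, but lacks uniform overflow, since here $A^\flat=Y\imp X$. Thus the two conditions are independent.
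\item Let $D_0=Y\imp X$ and $D_{m+1}=D_m\imp X$. All formulas $\forall X.D_m$ have overflow \cite{DF}, and indeed $D_m^\flat=D_m$. They are uniformly atomizable exactly for $m\le2$. For the only admissible valuation is $Y\mapsto m\bmod 2$, and under it there is a live node $D_{m-2}$ at depth $2$ exactly when $m\ge3$.
\end{enumerate}
\end{remark}

\section{Atomizing arbitrary derivations}\label{arbitrary}

Consider the $\beta$-normal term
\[
b:\Bool\ \vdash\ b\,\Nat\,\overline1\,\overline2\,\Bool\,\nott\,\tru:\Bool .
\]
Its end-sequent is polynomial, yet it instantiates a term of type $\Nat$ with $\Bool$. So it cannot be atomized by treating each application of $\forall$E in isolation. A global argument is needed.

\begin{definition}
Given a set $\mathcal U$ of universal formulas, the \emph{$\mathcal U$-hypotheses} $H$ and the \emph{$\mathcal U$-goals} $G$ are generated by
\[
H::=V\mid G\imp H\mid\forall X.H\ \text{ (provided $\forall X.H\in\mathcal U$)},\qquad
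G::=V\mid H\imp G\mid\forall X.G .
\]
A \emph{$\mathcal U$-sequent} is a sequent $\Gamma\vdash G$ where $\Gamma$ consists of $\mathcal U$-hypotheses and $G$ is a $\mathcal U$-goal.
\end{definition}

\begin{proposition}\label{sequents}
Let $t$ be any $\Nd$-derivation of a $\mathcal U$-sequent.
\begin{enumerate}
\item If $\mathcal U$ is the set of covariant formulas, there is an atomic derivation $s$ of the same sequent with $t\eqe s$.
\item If $\mathcal U$ consists of the covariant formulas and the instances of uniformly atomizable connectives, there is an atomic derivation $s$ of the same sequent with $t\equiv s$.
\end{enumerate}
In particular $\Nd$ is conservative over $\Nda$ for these sequents.
\end{proposition}
\begin{proof} See Appendix~\ref{app-seq}. \end{proof}

\begin{remark}
Every formula of the Russell-Prawitz fragment of \cite{PTP} is both a hypothesis and a goal in the sense of part~1. Part~2 fails as soon as the instances of a non-tame connective are added to $\mathcal U$, by Proposition~\ref{tameness}(2).
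\end{remark}

\section{Deciding atomizability}\label{decision}

\begin{proposition}\label{pspace}
It is PSPACE-complete to decide whether a connective is uniformly atomizable. The same holds for uniform overflow.
\end{proposition}
\begin{proof}
Provability in intuitionistic implicational logic is PSPACE-complete \cite{Statman}. Tameness can be checked one valuation at a time, so Propositions~\ref{overflow} and~\ref{main} give the upper bounds.

For the lower bounds let $C$ be an implicational formula without $X$ and $Y$, and put $A=(X\imp Y)\imp(C\imp Y)\imp X$. Then $A^\flat=Y\imp(C\imp Y)\imp X$. No premise is an $X$-node, so $\forall X.A$ is tame by Remark~\ref{livefacts}. If $C$ is provable, so is $A^\flat\imp A$. Otherwise take a rooted Kripke countermodel to $C$, and make $X$ and $Y$ true everywhere except at the root. The root forces $A^\flat$ and refutes $A$.
\end{proof}

No decidable criterion covers premises with quantifiers.

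\begin{proposition}\label{undec}
It is undecidable whether a closed formula $\forall X.A_1\imp\dots\imp A_n\imp X$ is atomizable.
\end{proposition}
\begin{proof} See Appendix~\ref{app-nec}. \end{proof}

\section{Concluding remarks}\label{conclusion}

\subsection{Summary of the results}

The atomization theorem of \cite{PTP} restricts the shape of universal formulas, and it imposes this restriction throughout a derivation. We have replaced the first restriction by a necessary and sufficient condition on connectives, and confined the second to the negative quantifiers of the end-sequent. Propositions~\ref{pspace} and~\ref{undec} give the exact complexity of the condition and show that it has no decidable extension to all formulas.

\subsection{Related and further work}

Several of our tools are standard. Appendix~\ref{app-overflow} uses Kripke models with a restricted domain of propositions, as in \cite{Sobolev,PTP}. Lemma~\ref{parity} combines the simple typability of atomic terms \cite{PT} with an easy case of Schwichtenberg's analysis of simply typed numerical functions \cite{Schw}. Appendix~\ref{app-seq} is a Kripke-style reducibility argument \cite{GLT} whose candidates are closed under tests, in the manner of $\top\top$-lifting \cite{LS}.

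We leave three cases open. First, we have not classified formulas $\forall X.A$ whose rightmost atom differs from $X$. Second, we have not classified the non-uniform notions, in which parameters may be witnesses. In particular, Proposition~\ref{pspace} answers the decidability question of \cite{P18} only in its uniform version, for connectives. Third, our proof that tameness suffices distinguishes cases according to the truth values of closed formulas. It therefore establishes $\equiv$, and we do not know exactly which non-covariant connectives can be atomized modulo $\eqe$.

\appendix

\section{Observational equivalence and parametricity}\label{app-obs}

Consider relations between closed terms of two closed types that are closed under $\equiv$ on both sides. Given an assignment $\rho$ of such relations to type variables, define $\sem N_\rho$ as usual: two functions are related if they send related arguments to related results, and $\forall$ ranges over all such relations. Each $\sem N_\rho$ is again closed under $\equiv$, and the definition commutes with substitution.

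Reynolds' abstraction theorem \cite{Reynolds}, proved by induction on typing derivations, gives $(t,t)\in\sem C$ for every closed $t:C$. The same holds with predicates in place of relations. In that version, the predicate of a closed type contains all its closed terms. We recall two known consequences (cf.\ \cite{Hasegawa}).

\begin{fact}\label{ext}
For closed $C$, the relation $\sem C$ is $\equiv$. Two closed terms of an implicational or universal type are equivalent if their applications to each closed term, respectively type, are equivalent.
\end{fact}
\begin{proof}
If $t\equiv u$, then $(t,u)\in\sem C$ follows from $(t,t)\in\sem C$. Conversely, if $(t,u)\in\sem C$, then $(ft,fu)\in\sem\Bool$ for every closed $f:C\imp\Bool$. But $\sem\Bool$ does not relate distinct Booleans, as one sees by instantiating it with $\equiv$ on $\Bool$.

For the second claim, suppose $t$ and $u$ have equivalent applications. Then $(t,t)\in\sem C$ and closure under $\equiv$ give $(t,u)\in\sem C$.
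\end{proof}

The second claim shows that $\equiv$ is compatible with both kinds of abstraction, so it is a theory. It also shows that all closed terms of a closed type $N_1\imp\dots\imp N_k\imp C$ are equivalent if some $N_j$ has no closed term.

\section{Schematic terms}\label{app-schem}

Suppose $\Gamma,e:B\imp Z\vdash r:Z$, with $Z$ not free in $\Gamma$ or $B$. Put
\[
\opn_B(Z,e.r)=(\Lambda Z.\lambda e.r)\,B\,\id\ :\ B .
\]
The formula $\forall Z.(B\imp Z)\imp Z$ is covariant. So for every $k:B\imp C$,
\begin{equation}\label{yoneda}
k\,(\opn_B(Z,e.r))\ \eqe\ r[C/Z,\,k/e].
\end{equation}
By $\eta$-expanding and taking $k=\lambda w.\El_B[w]$, we get the atomization step of \cite{PTP}:
\begin{equation}\label{step}
\opn_B(Z,e.r)\ \eqe\ \In_B\big\{r[\at B/Z,\ \lambda w.\El_B[w]/e]\big\}.
\end{equation}
If $r$ is atomic, so is the right-hand side. Its only new witnesses are $\at B$ and variables bound by $\In_B$.

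\begin{definition}
Fix a connective $U$, a variable $x:U$ and a fresh type variable $W$. The \emph{schematic terms} are generated from term variables of quantifier-free type by $\lambda$-abstraction, application, and the constructions $xZ$ and $\opn_W(Z,e.r)$. Here $r$ is schematic and $Z$ is a variable other than $W$ and the parameters.
\end{definition}

\begin{lemma}\label{realize}
If $r$ is schematic and $B$ is free of parameters, then $r[B/W]$ is $\beta\eta\varepsilon$-equivalent to an atomic term in which no parameter is a witness.
\end{lemma}
\begin{proof}
Apply \eqref{step} to the occurrences of $\opn$, innermost first.
\end{proof}

\section{Proof of Proposition~\ref{overflow}}\label{app-overflow}

Let $W,Z$ be fresh variables. Let $T$ be the finite set consisting of the parameters and of the formulas $N^\flat[W]$, for $N$ a node of $A$.

\begin{lemma}\label{transfer}
Let $w$ be a world of a Kripke model such that:
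\begin{itemize}
\item $Z$ fails at $w$ and holds at every $v>w$;
\item $W$ fails at some $u>w$;
\item all worlds $v\ge w$ at which $W$ fails force the same members of $T$.
\end{itemize}
Then for every node $N$, we have $w\Vdash N[Z]$ iff $w\Vdash N^\flat[W]$.
\end{lemma}
\begin{proof}
Note that $W$ fails at $w$ too, so $w$ and $u$ agree on $T$.

First let $N=N_1\imp\dots\imp N_k\imp Y$ be a parameter node. Then $N^\flat$ does not contain $X$, and it is equivalent to $N[Z]$ wherever $Z$ holds. If $w\Vdash N[Z]$, then $u\Vdash N^\flat$, so $w\Vdash N^\flat$. Conversely let $w\Vdash N^\flat$. Then $N[Z]$ holds at every $v>w$. If $w$ forces all the $N_j[Z]$, so does $u$; hence $u\Vdash Y$ and so $w\Vdash Y$. Thus $w\Vdash N[Z]$.

For an $X$-node $N$ with children $N_j$ we use induction. Since $Z$ holds strictly above $w$ and fails at $w$, we have $w\Vdash N[Z]$ iff $w$ refutes some $N_j[Z]$. On the other hand, $w\Vdash N^\flat[W]$ iff each $v\ge w$ that refutes $W$ refutes some $N_j^\flat[W]$. By the third assumption this holds iff $w$ refutes some $N_j^\flat[W]$.
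\end{proof}

\begin{lemma}\label{default}
If $A^\flat\imp A$ is a theorem, there is a schematic term $d$ with
\[
x:U,\ a_1:A_1[W],\ \dots,\ a_n:A_n[W]\ \vdash\ d:W .
\]
\end{lemma}
\begin{proof}
We construct such a term with additional assumptions $\Sigma$, for every $\Sigma\subseteq T$, by induction on $|T\setminus\Sigma|$. The case $\Sigma=\emptyset$ is the lemma. By the induction hypothesis we have a schematic term of type $M\imp W$ for each $M\in T\setminus\Sigma$. It therefore suffices to show that
\begin{equation}\label{ipc}
A_1[W],\dots,A_n[W],\ \ \Sigma,\ \ \{M\imp W\mid M\in T\setminus\Sigma\},\ \ W\imp Z,\ \ A[Z]\ \vdash\ Z
\end{equation}
is provable in implicational logic. Indeed, we can then use $xZ$ for $A[Z]$ and discharge $W\imp Z$ by $\opn_W$.

Suppose \eqref{ipc} has a finite rooted countermodel, and let $w$ be a maximal world refuting $Z$. Then $W$ fails at $w$. If $W$ held at every $v>w$, then $W$ and $Z$ would agree on all $v\ge w$. So $w$ would force all $A_i[Z]$, and hence $Z$. Thus $W$ fails at some $u>w$. At each world refuting $W$, the members of $T$ that are forced are exactly those of $\Sigma$. Lemma~\ref{transfer} now gives $w\Vdash A^\flat[W]$. Hence $w\Vdash A[W]$ and so $w\Vdash W$, a contradiction.
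\end{proof}

\begin{proof}[Proof of Proposition~\ref{overflow}]
Lemmas~\ref{default} and~\ref{realize} show that 3 implies 1, and 1 implies 2 trivially.

Suppose 3 fails. Take a finite Kripke model with a root $w$ that forces $A^\flat$ and all $A_i$ and refutes $X$. By passing to a maximal world refuting $X$, we may assume that $X$ holds on the set $S$ of all other worlds. Replace $w$ by an infinite chain $w_0<w_1<\cdots$ lying below all of $S$, where each $w_j$ forces the same parameters as $w$. Interpret $W$ by $S$. Collapsing the chain onto $w$ is a bounded morphism, so every $w_j$ forces $A^\flat[W]$ and all $A_i[W]$, and the $w_j$ agree on $T$.

Let the quantifiers range over the upward closed sets
\[
Z_m=S\cup\{w_j\mid j\ge m\}\qquad(m\ge0).
\]
Assign one of these sets to each free variable of a given derivation other than the parameters. This interpretation is sound for atomic derivations in which no parameter is a witness, because every witness then denotes some $Z_m$.

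The formula $\bot$ denotes $\bigcap_mZ_m=S$. So $w_0$ forces all $A_i[\bot]$ and refutes $A[\bot]$. It remains to see that $w_0\Vdash U$. The formula $A[Z_m]$ holds wherever $Z_m$ does, which settles $m=0$. For $m\ge1$, Lemma~\ref{transfer} at $w_{m-1}$ gives $w_{m-1}\Vdash A[Z_m]$. As $Z_m$ fails there, some $A_i[Z_m]$ fails at $w_{m-1}$, and hence at all $w_j$ with $j<m$. So $A[Z_m]$ holds everywhere. Thus 2 fails.
\end{proof}

\section{Proof of Proposition~\ref{tameness}(1)}\label{app-suff}

The key fact is that a proof of a tame connective gives the same result if every object of type $X$ that it passes to a premise is replaced by a fixed one.

\begin{lemma}\label{blind}
Let $U$ be tame, and replace its parameters by closed formulas $\vec C$. For closed $B$ and closed terms $x:U$, $a_i:A_i[B]$ and $d:B$,
\[
xB\,a_1\dots a_n\ \equiv\ xB\,\tilde a_1\dots\tilde a_n,\qquad\text{where }\ \tilde a_i=A_i(\id,\cst d)\,a_i .
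\]
Nodes and expansions refer to $A$ before the replacement, which is left implicit.
\end{lemma}
\begin{proof}
Interpreting $\forall$ by infima in $[0,1]$ is sound for $\Nd$. The value of a closed formula is fixed by every order automorphism of $[0,1]$, so it is $0$ or $1$. Let $\sigma$ give each parameter the value of the formula that replaces it. Since $x$ exists, $\sigma$ is admissible. If $D$ is closed and has a closed term, its value is $1$; so for a false node $N$ there is no closed term of type $N[D]$. Taking $D=B$, we see that the root is live.

We shall use the following observation.
\begin{enumerate}
\item[($*$)] For closed $D$ and closed $b_i:A_i[D]$, we have $xD\,\vec b\equiv b_i\,\vec g$ for some closed $\vec g$ and some $i$ such that $A_i$ is an $X$-node.
\end{enumerate}
To see this, interpret $X$ by the predicate of all closed terms equivalent to some such $b_i\,\vec g$. Each $b_j$ satisfies the predicate of $A_j$. For an $X$-node this holds by definition, and for a parameter node it holds because the predicate of a closed type contains all closed terms. Now apply the unary abstraction theorem to $x$.

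\medskip\noindent
\emph{Case (b) of Definition~\ref{tame}.} Apply ($*$) to $\vec a$ and to $\tilde a_1,\dots,\tilde a_n$. Both times the children of $A_i$ have closed terms, so $A_i$ is the unique premise that is a live $X$-node. Each of its children has a false child, and so has at most one closed term up to $\equiv$. A term $\tilde a_i\,\vec g$ is $\beta$-equal to one of the form $a_i\,\vec h$. Hence the two sides are equivalent.

\medskip\noindent
\emph{Case (a).} Let $D=\forall V.(B\imp V)\imp V\imp V$, with its usual constructors $\some:B\imp D$ and $\none:D$. Then $\some\,b\not\equiv\none$, and $\some$ has the left inverse $\lambda o.\,oB\,\id\,d$. Interpret $X$ by the relation
\[
\rho=\{(b,o)\mid o\equiv\some\,b\ \text{ or }\ o\equiv\none\}.
\]
By Fact~\ref{ext} the formulas $\vec C$ are interpreted by $\equiv$. For a node $N$ put
\[
N^{\to}=N(\cst\none,\cst d):N[B]\imp N[D],\qquad N^{\gets}=N(\cst d,\cst\none):N[D]\imp N[B].
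\]
We claim that if $N$ has a live parent and no critical proper ancestor, then:
\begin{enumerate}
\item[(i)] if $N$ has odd depth, $(k,N^\to k)\in\sem N_\rho$ for all closed $k:N[B]$;
\item[(ii)] if $N$ has even depth, $(g,g')\in\sem N_\rho$ implies $g\equiv N^\gets g'$.
\end{enumerate}
We argue by induction on $N$, whose children we call $N_j$. If one of them is false, there are no tuples of closed arguments and the claim is immediate. So let $N$ be live.

If $N$ is an $X$-node, it is a premise or critical, so its depth is odd. Then $N^\to k$ always returns $\none$, which proves (i).

If $N$ is a parameter node of odd depth, take $(g_j,g_j')\in\sem{N_j}_\rho$. By (ii) for the children,
\[
k\,\langle g_j\rangle_j\equiv k\,\langle N_j^\gets g_j'\rangle_j\simeq_\beta N^\to k\,\langle g_j'\rangle_j ,
\]
which proves (i). If $N$ is a parameter node of even depth, take closed $k_j:N_j[B]$. By (i) for the children,
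\[
g\,\langle k_j\rangle_j\equiv g'\langle N_j^\to k_j\rangle_j\simeq_\beta N^\gets g'\langle k_j\rangle_j ,
\]
and (ii) follows by Fact~\ref{ext}. This proves the claim.

Now define $b_i:A_i[D]$ by
\[
b_i=\begin{cases}
A_i^\to a_i&\text{if $A_i$ is a parameter node,}\\
\lambda\langle g_j\rangle_j.\ \some\,\big(a_i\langle N_j^\gets g_j\rangle_j\big)&\text{if $A_i$ is an $X$-node with children $N_j$.}
\end{cases}
\]
Then $(a_i,b_i)\in\sem{A_i}_\rho$. This follows from (i) in the first case. In the second it follows from (ii) if $A_i$ is live, and is vacuous otherwise. By the abstraction theorem $(xB\,\vec a,\ xD\,\vec b)\in\rho$. By ($*$), $xD\,\vec b\not\equiv\none$. Hence
\[
xD\,\vec b\equiv\some\,(xB\,\vec a).
\]
Repeat the construction with $\tilde a_i$ in place of $a_i$. By \eqref{functor},
\[
N^\to\circ N(\id,\cst d)\simeq_{\beta\eta}N^\to\qquad\text{and}\qquad N(\cst d,\id)\circ N^\gets\simeq_{\beta\eta}N^\gets ,
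\]
so we obtain the same $b_i$ up to $\beta\eta$. Thus $\some\,(xB\,\vec a)\equiv\some\,(xB\,\tilde a_1\dots\tilde a_n)$, and we cancel $\some$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tameness}(1)]
Let $s$ be an atomic term witnessing overflow at $B$ for the given instance, and put $d=s\,a_1\dots a_n$. Define
\begin{equation}\label{atomizer}
t=\lambda a_1\dots a_n.\ \opn_B\big(Z,e.\ xZ\,(A_1(e,\cst d)a_1)\dots(A_n(e,\cst d)a_n)\big).
\end{equation}
This term $\beta$-reduces to $\lambda a_1\dots a_n.\,xB\,\tilde a_1\dots\tilde a_n$. So $t\equiv xB$ by Lemma~\ref{blind} and Fact~\ref{ext}. By \eqref{step}, $t$ is equivalent to an atomic term. In the uniform case no parameter is a witness in that term.
\end{proof}

\begin{corollary}\label{schematic}
If $U$ is uniformly atomizable, there is a schematic term $t$ with $x:U\vdash t\equiv xW:A[W]$.
\end{corollary}
\begin{proof}
By Proposition~\ref{main}, Lemmas~\ref{default} and~\ref{blind} apply. Take \eqref{atomizer} with $B=W$ and with $d$ from Lemma~\ref{default}.
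\end{proof}

\section{Proofs of Propositions~\ref{tameness}(2) and~\ref{undec}}\label{app-nec}

\begin{lemma}\label{parity}
If $M:\Nat\imp\Bool$ is atomic and has no free term variables, then $M\overline1\simeq_\beta M\overline2$.
\end{lemma}
\begin{proof}
Erase all quantifiers, type abstractions and type applications, and replace every type variable by one base type $o$. This sends atomic terms to simply typed terms and preserves $\beta$-reduction. Each $M\overline k$ reduces to $\tru$ or $\fls$, and these have distinct normal erasures. So it suffices to compare erasures.

Let $\lambda nuv.s$ be the long normal form of the erasure of $M$. Consider long normal terms $s:o$ whose free variables are $n:(o\imp o)\imp o\imp o$ and variables of type $o$. We claim that $s[\overline k/n]$ reduces to a variable that does not depend on $k\ge1$. If $s$ is not a variable, it is $n(\lambda z.s_1)s_2$. Let $w_1,w_2$ be the variables given by induction for $s_1,s_2$. The result is then $w_2$ if $w_1=z$, and $w_1$ otherwise.
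\end{proof}

Given a valuation $\sigma$, let $N^\sigma$ be $N$ with the parameters of value $1$ replaced by $\Bool$ and the others by $\bot$.

\begin{lemma}\label{kalmar}
If $N$ is a true node, then $X\vdash N^\sigma$ and $\vdash N^\sigma[\Bool]$ in $\Nda$. If $\sigma$ is admissible, then $U^\sigma$ has a closed atomic proof.
\end{lemma}
\begin{proof}
In $\Nda$, $\Bool$ is a theorem, and $\bot\imp B$ has the proof $\lambda z.\In_B\{z\,\at B\}$ for every $B$. Let $\Theta_0=\neg X$, $\Theta_{1/2}=\neg\neg X$ and $\Theta_1=X$. Under the assumption $\Theta_p$, the formula $N^\sigma$ is refutable, equivalent to $X$, or provable, according as $\|N\|^p_\sigma$ is $0$, $1/2$ or $1$. This follows by induction on $N$, using $\neg\neg X$ for the case $1/2\imp0$. The case $p=1$ gives $X\vdash N^\sigma$ for true $N$, and the same induction with $\Bool$ in place of $X$ gives $\vdash N^\sigma[\Bool]$.

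Let $\sigma$ be admissible. Since $\|A\|^0_\sigma=1$, some premise has value $0$ at $p=0$. So the formulas $A_i^\sigma$ together prove $\neg\neg X$. Since $\|A\|^{1/2}_\sigma=1$, they then prove $A^\sigma$, and hence $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tameness}(2)]
Let $\sigma$ be admissible and violate both (a) and (b). Let $x_0$ be a closed atomic proof of $U^\sigma$. In the context $a_1:A_1^\sigma,\dots,a_n:A_n^\sigma$ we have the atomic term $d_0=x_0X\vec a:X$. By Lemma~\ref{kalmar}, every true node $N$ has an atomic term of type $N^\sigma$ in this context, and a closed atomic term of type $N^\sigma[\Bool]$. We call these terms \emph{defaults}.

We shall construct an atomic $\varphi:X\imp X$ in this context, and closed atomic terms $c_i:A_i^\sigma[\Bool]$, such that
\begin{equation}\label{swap}
\varphi[\Bool/X,\ \vec c/\vec a]\ \text{ exchanges $\tru$ and $\fls$, up to $\beta$.}
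\end{equation}
This suffices. Indeed, suppose $x:U^\sigma\vdash t\equiv x\,\Bool$ with $t$ atomic. Then
\[
M=\lambda n^{\Nat}.\ t\big[(\Lambda X.\lambda\vec a.\ nX\varphi\,d_0)/x\big]\ \vec c
\]
is atomic. Its value on $\overline k$ is obtained by negating the Boolean $x_0\,\Bool\,\vec c$ exactly $k$ times. This contradicts Lemma~\ref{parity}.

For a live node with a chosen child, write $f\langle v\rangle$ for the application of $f$ to $v$ at the chosen child and to defaults at the other children. Write $f\langle\,\rangle$ for the application to defaults only. Write $\lambda\langle y\rangle.w$ for the abstraction over all children, where $y$ is the variable for the chosen child, and $\lambda\langle\,\rangle.w$ for a vacuous abstraction over all children.

Since (a) fails, there is a branch $N_1=A_i,N_2,\dots,N_{2m}$ of live nodes ending in a critical node. If possible, choose it so that $A_i$ is an $X$-node. The nodes $N_2,\dots,N_{2m-1}$ are parameter nodes, and their parameters are replaced by $\Bool$. Choosing children along this branch, define for $1\le j<m$
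\begin{align*}
P_m(z)&=\lambda\langle\,\rangle.z, & P_j(z)&=\lambda\langle k\rangle.\ k\langle P_{j+1}(z)\rangle,\\
E_m(g)&=g\langle\,\rangle, & E_j(g)&=g\big\langle\lambda\langle h\rangle.E_{j+1}(h)\big\rangle.
\end{align*}
Here $P_j(z):N_{2j}^\sigma$ for $z:X$, and $E_j(g):\Bool$ for $g:N_{2j}^\sigma[\Bool]$. These terms are atomic. After substituting $\Bool$ for $X$, we have $E_j(P_j(z))\simeq_\beta z$, by downward induction on $j$. Put $q(z)=a_i\langle P_1(z)\rangle$.

If $A_i$ is an $X$-node, take $\varphi=\lambda z.q(z)$ and $c_i=\lambda\langle g\rangle.\nott\,(E_1(g))$.

Otherwise $q(z)$ has type $\Bool$. Take $c_i=\lambda\langle g\rangle.E_1(g)$, so that $q(z)$ becomes $\beta$-equal to $z$ under the substitution in \eqref{swap}. By Remark~\ref{livefacts} some premise $A_j$ is a live $X$-node. As (b) fails, there are two possibilities.
\begin{itemize}
\item Another premise $A_l$ is a live $X$-node. Take
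\[
\varphi=\lambda z.\ q(z)\,X\,(a_j\langle\,\rangle)\,(a_l\langle\,\rangle),\qquad c_j=\lambda\langle\,\rangle.\fls,\qquad c_l=\lambda\langle\,\rangle.\tru .
\]
\item $A_j$ has a live child. This child is a parameter node, by the choice of the branch. Choose this child and take
\[
\varphi=\lambda z.\ a_j\big\langle\lambda\langle\,\rangle.q(z)\big\rangle,\qquad c_j=\lambda\langle g\rangle.\nott\,(g\langle\,\rangle).
\]
\end{itemize}
In each case let the remaining components of $\vec c$ be defaults. Then \eqref{swap} holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{undec}]
We use the following known reduction (\cite[Theorem~11.6.14]{SU} together with \cite[Section~3]{PT}). There is a computable map from the instances of an undecidable problem to formulas $C$, such that $C$ is provable in $\Nda$ for positive instances and unprovable in $\Nd$ for negative ones. By taking universal closures we may assume $C$ closed. Put
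\[
U_C=\forall X.\ C\imp(X\imp X)\imp X\imp X .
\]
If $C$ is unprovable in $\Nd$, then $xB\equiv\lambda cfb.b$ for every $B$ by Fact~\ref{ext}. So $U_C$ is atomizable.

Suppose instead that $C$ has an atomic proof $c$, and that $t\equiv x\,\Bool$ with $t$ atomic. Then $\lambda n.\,t[(\Lambda X.\lambda y^C.nX)/x]\,c\ \nott\ \tru$ is atomic and separates $\overline1$ from $\overline2$, contrary to Lemma~\ref{parity}. So $U_C$ is not atomizable.
\end{proof}

\section{Proof of Proposition~\ref{sequents}}\label{app-seq}

Write $\simeq$ for $\eqe$ in part~1 and for $\equiv$ in part~2. In both cases hypotheses and goals are closed under substituting variables for variables.

A \emph{world} is a typing context consisting of $\mathcal U$-hypotheses. A \emph{predicate} $R$ on a formula $B$ assigns to each world $\Gamma$ a set $R(\Gamma)$ of terms of type $B$ in context $\Gamma$, closed under $\simeq$ and increasing with $\Gamma$. For a variable $Z$, let $\At_Z(\Gamma)$ consist of the terms of type $Z$ that are equivalent to an atomic term. Put
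\[
(R\Rightarrow S)(\Gamma)=\{f\mid fu\in S(\Gamma')\text{ for all }\Gamma'\supseteq\Gamma\text{ and }u\in R(\Gamma')\}.
\]
A term $t:B$ \emph{passes the tests of $R$} at $\Gamma$ if $kt\in\At_Z(\Gamma')$ for all $\Gamma'\supseteq\Gamma$, all variables $Z$ and all $k\in(R\Rightarrow\At_Z)(\Gamma')$. We call $R$ a \emph{candidate} if every such term belongs to $R(\Gamma)$. Each $\At_Z$ is a candidate, as the test $k=\id$ shows.

An environment $\theta$ assigns to each type variable a formula and a candidate on it. Define $|V|_\theta$ to be the candidate assigned to $V$, and
\begin{align*}
|M\imp N|_\theta&=|M|_\theta\Rightarrow|N|_\theta,\\
|\forall X.N|_\theta(\Gamma)&=\{t\mid tB\in|N|_{\theta[X\mapsto R]}(\Gamma)\text{ for all $B$ and all candidates $R$ on $B$}\}.
\end{align*}
These are candidates, by induction on the formula. Indeed, if $k$ is a test for the predicate of $N$, then $\lambda f.k(fu)$ is a test for that of $M\imp N$ whenever $u$ is in $|M|_\theta$, and $\lambda f.k(fB)$ is a test for that of $\forall X.N$.

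The definition commutes with substitution. Since predicates are closed under $\beta$, the usual induction on typing derivations gives \emph{adequacy}: if $\Delta\vdash t:N$, then substituting in $t$ the formulas of $\theta$ and terms from $|\Delta|_\theta(\Gamma)$ yields a term in $|N|_\theta(\Gamma)$.

Write $|N|$ for the interpretation in which each variable $Z$ is assigned $\At_Z$, and $|N|_R$ when $X$ is assigned $R$ instead. Thus $|N[Z]|=|N|_{\At_Z}$.

\begin{lemma}\label{key}
Let $\forall X.A\in\mathcal U$ and $\Gamma\vdash s:\forall X.A$. If $sZ\in|A[Z]|(\Gamma)$ for every variable $Z$, then $s\in|\forall X.A|(\Gamma)$.
\end{lemma}
\begin{proof}
Fix a candidate $R$ on $B$. We must show $sB\in|A|_R(\Gamma)$.

Suppose first that $\forall X.A$ is covariant. Take $\Gamma'\supseteq\Gamma$ and $u_i\in|A_i|_R(\Gamma')$. We show that $sB\vec u$ passes the tests of $R$. Let $k\in(R\Rightarrow\At_Z)(\Gamma'')$ with $\Gamma''\supseteq\Gamma'$. Adequacy, applied to
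\[
e:X_1\imp X_2\ \vdash\ A_i(e):A_i[X_1]\imp A_i[X_2]
\]
for fresh $X_1,X_2$, gives $A_i(k)u_i\in|A_i[Z]|(\Gamma'')$. Hence
\[
k(sB\vec u)\ \simeq\ sZ\,(A_1(k)u_1)\dots(A_n(k)u_n)\ \in\ \At_Z(\Gamma'').
\]

In the remaining case, which occurs only in part~2, the formula is $U[\vec C/\vec Y]$ for a uniformly atomizable connective $U$. Consider environments $\theta$ that send $Y_j$ to $|C_j|$, send $W$ to $R$, and send every other variable to some $\At_{Z'}$. We claim that if $x:U,\Delta\vdash r:N$ is schematic and $\Gamma'\supseteq\Gamma$, then the instance of $r$ given by $\theta$, by $s$ for $x$, and by terms from $|\Delta|_\theta(\Gamma')$ lies in $|N|_\theta(\Gamma')$.

The proof is by induction on $r$. Variables, abstractions and applications are treated as for adequacy. The case $xZ$ is the assumption on $s$. For $\opn_W(Z,e.r')$, take a test $k\in(R\Rightarrow\At_{Z'})(\Gamma'')$. By \eqref{yoneda}, applying $k$ yields the instance of $r'$ with $Z'$ for $Z$ and $k$ for $e$. This lies in $\At_{Z'}(\Gamma'')$ by the induction hypothesis. As $R$ is a candidate, the claim follows.

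Apply the claim to the term of Corollary~\ref{schematic}. Its instance lies in $|A|_R(\Gamma)$ and is equivalent to $sB$.
\end{proof}

\begin{lemma}\label{reify}
Let $\Gamma$ be a world, $H$ a hypothesis and $G$ a goal.
\begin{enumerate}
\item Every atomic term $s$ with $\Gamma\vdash s:H$ belongs to $|H|(\Gamma)$.
\item Every $t\in|G|(\Gamma)$ is equivalent to an atomic term.
\end{enumerate}
\end{lemma}
\begin{proof}
We use simultaneous induction on the size of the formula. For variables both claims hold by definition.

Let $s:G\imp H$ be atomic and $u\in|G|(\Gamma')$. By 2, $u\simeq u'$ with $u'$ atomic. By 1, $su\simeq su'\in|H|(\Gamma')$.

Let $s:\forall X.H$ be atomic. Each $sZ$ is atomic, so it lies in $|H[Z]|(\Gamma)$ by 1. Now apply Lemma~\ref{key}.

Let $t\in|H\imp G|(\Gamma)$ and let $y:H$ be fresh. By 1, $ty\in|G|(\Gamma,y:H)$. By 2, $ty\simeq s$ with $s$ atomic. Hence $t\simeq\lambda y.s$.

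Let $t\in|\forall X.G|(\Gamma)$ and let $Z$ be fresh. Then $tZ\in|G[Z]|(\Gamma)$. By 2, $tZ\simeq s$ with $s$ atomic. Hence $t\simeq\Lambda Z.s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sequents}]
Let $\Gamma\vdash t:G$ be any $\Nd$-derivation of a $\mathcal U$-sequent. By Lemma~\ref{reify}(1), each variable $y:H$ of $\Gamma$ belongs to $|H|(\Gamma)$. By adequacy $t\in|G|(\Gamma)$. Lemma~\ref{reify}(2) gives the required atomic derivation.
\end{proof}

\end{document}
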